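\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Efficient estimation of non-bandlimited spectral density from irregularly and optimally spaced samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regular and irregular sampling, as means of estimating the spectral density of a continuous time stationary process, have usually been judged by comparing particular estimators. In this paper the comparison is made for Gaussian processes with no restriction on the estimator or on the sampling times. For a mixing alias-free scheme, such as Poisson sampling, the exact local asymptotic minimax risk is shown to be given by Pinsker's formula, with the spectral density replaced by the Capon spectrum of the scheme. The exact minimax risk over all ways of placing $n$ samples is then determined, including those in which each time is chosen after the previous values have been seen. Such feedback turns out to be of no use, except for learning the rough shape of the spectrum. Both bounds are attained without knowledge of that shape. It follows that the standard estimator for Poisson samples is always inefficient, that its noise floor is not intrinsic, and that Poisson sampling itself is never optimal. For the Ornstein--Uhlenbeck spectrum the optimal design is built from finitely many uniform rates, but in general uniform rates do not suffice.
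\end{abstract}

\section{Introduction}

A continuous time process can be recorded only at finitely many instants, and an experimenter who wants its spectral density $\phi(\cdot)$ has to decide where to put them. Equal spacing folds the spectrum. Shapiro and Silverman \cite{SS60} discovered that Poisson times do not, and Beutler \cite{Beutler} and Masry \cite{MasryAF} built a theory of alias-free sampling on this fact. Masry \cite{Masry} also showed that a lag window estimator based on Poisson samples of any rate $\rho$ is consistent. With $n$ samples and the window $K(\cdot/L)$, its variance at $\lambda\ne0$ is asymptotically
\begin{equation}\label{masry}
\frac Ln\,\rho\left[\phi(\lambda)+\frac{C(0)}{2\pi\rho}\right]^2\int K^2(x)dx,
\end{equation}
where $C(\cdot)$ is the covariance function. The second term in the bracket acts as a noise floor. Other point processes were treated by Lii and Masry \cite{LM}.

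Srivastava and Sengupta \cite{SS} reopened the case for uniform sampling by letting its rate grow with $n$. For a spectrum that decays like $|\lambda|^{-p}$, they found an aliasing bias of order $\rho^{-p}$ but no noise floor, and they concluded that neither method dominates the other. Since then, Kartsioukas, Stoev and Hsing \cite{KSH} have obtained minimax rates for data on grids, and Geoga and Beckman \cite{GB} have reduced the leakage from irregular samples by means of quadrature weights. For parametric models, Bachoc \cite{Bachoc} has studied how the Fisher information changes when a grid is randomly perturbed.

Two questions lie behind this literature. How much information about the spectrum does a given irregular sample contain? And how should $n$ samples be placed? For a discrete time sequence the exact minimax risk is known from the work of Efromovich and Pinsker \cite{EP} and Golubev \cite{Golubev}, which follows \cite{Pinsker}; see \cite{Efr} for sequences with missing values. We know of no such result for irregular samples of a continuous time process, even for Poisson samples, or for the choice of the sampling times. The difficulty is that the covariance matrix is not Toeplitz, and is arbitrarily ill conditioned when the times can be close together.

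In the present work we answer both questions. For a finite set $S$ of times, let
\begin{equation}\label{AS}
\Sigma_S=(C(s-t))_{s,t\in S},\qquad e_\lambda=(e^{i\lambda t})_{t\in S},\qquad
A_S(\lambda)=e_\lambda^*\Sigma_S^{-1}e_\lambda,
\end{equation}
with $A_\emptyset=0$. A {\it scheme} is a simple stationary point process $\Pi$, independent of the process being sampled, with intensity $\rho\in(0,\infty)$. We define its {\it Capon spectrum} $\phi_\Pi(\cdot)$ by
\begin{equation}\label{capon}
\frac1{\phi_\Pi(\lambda)}=\lim_{T\to\infty}\frac{2\pi}{T}E\,A_{\Pi\cap[0,T]}(\lambda).
\end{equation}
The form (\ref{AS}) is that of Capon's minimum variance method \cite{Capon}. Inverse covariance weighting also underlies the quadratic band power estimators used in cosmology \cite{Tegmark}. We show that the bracket in (\ref{masry}) can be replaced by $\phi_\Pi(\lambda)$, and that no estimator does better in the minimax sense. We then show that no way of choosing the times does better than the best division of the samples among stationary schemes.

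In Section~\ref{s2}, we find the minimax risk under a given scheme. In Section~\ref{s3}, we find the minimax risk over all designs, and compare it with what Poisson sampling and uniform sampling can achieve. A numerical illustration is given in Section~\ref{s4}, and the scope of the results is discussed in Section~\ref{s5}. All proofs are collected in the appendix.

\section{Efficiency under a given sampling scheme}\label{s2}

Let $\{X(t)\}$ be a real, centred, measurable, stationary Gaussian process with spectral density $f$. We write $\check g(t)=\int e^{i\lambda t}g(\lambda)d\lambda$, so that the covariance function is $\check f$. The aim is to estimate $f$ on a band $B=\{\lambda:\lambda_l\le|\lambda|\le\lambda_u\}$, where $0\le\lambda_l<\lambda_u<\infty$. We fix numbers $q>1/2$, $Q>0$ and $b\in(1,q+1/2)$, and measure roughness by
$$|g|_q^2=\frac1{2\pi}\int|t|^{2q}|\check g(t)|^2dt .$$
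For integer $q$ this is $\int|g^{(q)}|^2$. The risk will be evaluated near an arbitrary spectral density $\phi$, with covariance function $C=\check\phi$, that satisfies the following conditions. The quantities (\ref{AS}) and (\ref{capon}) always refer to $\phi$.

\head{Condition 1.} The function $\phi$ is positive, and there are constants $c_0,c_1$ such that $\phi(\lambda+\nu)\le(1+c_0|\nu|)^{c_1}\phi(\lambda)$ for all $\lambda$ and $\nu$.

\head{Condition 2.} $|\phi|_q<\infty$, and $C(t)=O(|t|^{-b})$ as $|t|\to\infty$.

\head{Remark 1.} Condition 1 describes non-bandlimited spectra with at most polynomial decay. Both conditions hold for all Mat\'ern spectra, and for all rational spectra without real zeros.

\begin{Thm}\label{t1}
Under Condition 1, the limit (\ref{capon}) exists for every scheme and every $\lambda$. The function $\phi_\Pi$ is finite and continuous, and
\begin{equation}\label{cons}
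\phi_\Pi\ge\phi,\qquad\int_{-\infty}^\infty\frac{\phi(\lambda)}{\phi_\Pi(\lambda)}d\lambda=2\pi\rho.
\end{equation}
If $\Pi$ is ergodic, then (\ref{capon}) also holds almost surely without the expectation.
\end{Thm}

\head{Remark 2.} For a uniform grid with a random phase, $\phi_\Pi(\lambda)$ is the folded spectrum $\sum_k\phi(\lambda+2\pi\rho k)$ whenever the latter is continuous, as it is under Condition 2. This is Grenander's formula for the variance of the best linear estimator of a trigonometric regression coefficient \cite{Gren}. The identity in (\ref{cons}) says that an irregular scheme can move the damage done by aliasing from one frequency to another, but cannot change its total. It is analogous to the conservation law for kernel regression in \cite{Simon}.

\medskip
Let ${\cal U}_\delta(\phi)$ be the set of spectral densities $f$ such that
$$|f-\phi|_q^2\le Q,\qquad |f(\lambda)-\phi(\lambda)|\le\delta\phi(\lambda),\qquad|\check f(t)-C(t)|\le\delta(1+|t|)^{-b}$$
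for all real $\lambda$ and $t$. Thus $f$ is unknown outside $B$ as well as inside it. For a sequence of designs and estimators $\widehat f_n$, the local asymptotic maximum risk is
$$\underline R(\phi)=\lim_{\delta\downarrow0}\,\liminf_{n\to\infty}\,\sup_{f\in{\cal U}_\delta(\phi)}n^{\frac{2q}{2q+1}}E_f\int_B(\widehat f_n-f)^2d\lambda .$$
We write $\overline R(\phi)$ for the same quantity with $\limsup$ in place of $\liminf$. Pinsker's function is
$$P(V)=\{(2q+1)Q\}^{\frac1{2q+1}}\left(\frac{2qV}{q+1}\right)^{\frac{2q}{2q+1}} .$$
When the risk equals $P(V)$, the number of samples needed for a given accuracy is proportional to $V$.

For attaining the lower bound, we need a condition on the scheme.

\head{Condition 3.} The number of points of $\Pi$ in $[0,1]$ has moments of all orders. The absolute regularity coefficients $\beta(u)$ of $\Pi$ decay faster than every power of $u$. The measure $\mu_2$ defined by $E\sum_{s\ne t\in\Pi}F(t,s-t)=\iint F(t,u)\,dt\,\mu_2(du)$ dominates a positive multiple of Lebesgue measure.

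\head{Remark 3.} The last requirement is an alias-free condition of the kind introduced in \cite{MasryAF}. It provides a bounded even function $r(\cdot)$ with $r(u)\mu_2(du)=du$. Condition 3 holds for Poisson sampling, with $r=\rho^{-2}$. It also holds for renewal sampling when the gaps have all moments and a density that is bounded below near zero (see \cite{Lindvall} for the mixing).

\begin{Thm}\label{t2}
Let $\Pi$ be an ergodic scheme, let $X$ be observed on $\Pi\cap[0,n/\rho]$, and put
$$V_\Pi=\rho\int_B\phi_\Pi^2(\lambda)d\lambda .$$
(a) Under Conditions 1 and 2, every sequence of estimators has $\underline R(\phi)\ge P(V_\Pi)$.

\noindent(b) Under Condition 3, there is a single sequence of estimators for which $\overline R(\phi)=P(V_\Pi)$ for every $\phi$ satisfying Conditions 1 and 2.
\end{Thm}

The estimator is that of Masry, with a weight attached to each sample. A {\it rule} consists of a trial spectral density $\psi$, a window length $\ell$ and a ridge parameter $\tau>0$. Let $\Sigma^\psi_y$ be the covariance matrix of the samples in $[y,y+\ell]$, computed from $\psi$. Extending matrices by zeros, put
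\begin{equation}\label{weights}
W=\frac1\ell\int(\Sigma_y^\psi+\tau I)^{-1}dy,\qquad
D(\lambda)=\frac1\ell E\,e_\lambda^*(\Sigma_0^\psi+\tau I)^{-1}e_\lambda,\qquad
(w_t)_{t\in\Pi}=\frac{We_\lambda}{D(\lambda)} .
\end{equation}
The weight $w_t$ depends only on the sampling times within distance $\ell$ of $t$. With $K(x)=(1-|x|^q)_+$ and $x_n=n^{1/(4q+2)}$, the estimator is
\begin{equation}\label{est}
\widehat f(\lambda)=\frac1{2\pi T}\Bigg[\sum_{|s-t|>x_n}K\Big(\frac{s-t}L\Big)\overline{w_s}w_tX(s)X(t)
+\sum_{0<|s-t|\le x_n}r(s-t)\cos(\lambda(s-t))X(s)X(t)\Bigg],
\end{equation}
where $s,t$ run over $\Pi\cap[0,T)$. Nearly all of the variance comes from the long lags. At these lags the two weights are almost independent, so only their mean affects the bias. The weights are therefore free to follow the local arrangement of the points, and a poor choice of $\psi$ costs variance but not bias. The rule and $L$ are selected from the data, as described in Lemma~\ref{l5}.

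\section{Efficiency over all sampling designs}\label{s3}

\subsection{Choice of the sampling times}

A {\it sequential design} chooses $n$ distinct times $t_1,\ldots,t_n$. Each $t_j$ is a measurable function of $X(t_1),\ldots,X(t_{j-1})$ and of a random element independent of $X$. The times need not be increasing, separated or bounded. Deterministic and random designs are special cases.

Theorem~\ref{t2} suggests calling $J_\Pi=1/(\rho\phi_\Pi^2)$ the information per sample of $\Pi$. Define
\begin{equation}\label{vstar}
V_*=\inf\int_B\frac{d\lambda}{\sum_k\alpha_kJ_{\Pi_k}(\lambda)},
\end{equation}
where the infimum is over finitely many schemes $\Pi_k$ and shares $\alpha_k>0$ with sum one. Let $V_\ell$ be the same infimum with the functions $J_\Pi$ replaced by
$$J_{S,\ell}(\lambda)=\frac{4\pi^2A_S^2(\lambda)}{\ell|S|},$$
where $S$ is any nonempty finite set that fits in an interval of length $\ell$.

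\begin{Thm}\label{t3}
(a) Under Conditions 1 and 2, every sequence of sequential designs and estimators has $\underline R(\phi)\ge P(V_*)$, and
\begin{equation}\label{vlim}
V_*=\lim_{\ell\to\infty}V_\ell\ \ge\ \frac1{2\pi}\left(\int_B\phi(\lambda)d\lambda\right)^2 .
\end{equation}
(b) There is a single sequence of two-stage designs and estimators for which $\overline R(\phi)=P(V_*)$ for every $\phi$ satisfying Conditions 1 and 2. For any one such $\phi$, designs that are independent of $X$ come arbitrarily close to $P(V_*)$.
\end{Thm}

\head{Remark 4.} The first stage uses a vanishing fraction of the samples. The second stage divides the rest among finitely many patterns $S$. Each pattern is repeated periodically and is restarted at rare random instants, and a thin Poisson stream is added. The restarts and the thin stream remove the aliasing bias at negligible cost, while the variance remains that of the periodic pattern. In this sense the trade-off between bias and variance found in \cite{SS} can be avoided.

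\subsection{Comparison with Poisson sampling}

\begin{Thm}\label{t4}
Let $\Pi$ be a Poisson process of rate $\rho$. Under Conditions 1 and 2, the following hold.

\noindent(a) $\phi_\Pi(\lambda)<\phi(\lambda)+C(0)/(2\pi\rho)$ for every $\lambda$ and $\rho$.

\noindent(b) If $\phi(\lambda)=O(|\lambda|^{-p})$ with $p>1$, then $\sup_B(\phi_\Pi-\phi)=O(\rho^{-p})$ as $\rho\to\infty$.

\noindent(c) If $\phi(\lambda)=O(\lambda^{-2})$, then for every fixed $\rho$, $\phi_\Pi(\lambda)\to0$ as $\lambda\to\infty$.

\noindent(d) $V_\Pi>V_*$ for every $\rho$ and every band $B$.
\end{Thm}

By (a), the variance (\ref{masry}) is never efficient. In the case (c), its ratio to the efficient variance tends to infinity with the frequency. By (b), the unavoidable excess over $\phi$ is not of order $\rho^{-1}$, but at most of the order $\rho^{-p}$ of the aliasing term for uniform sampling. The noise floor that counted against Poisson sampling in \cite{SS} thus belongs to the estimator. Nevertheless, by (d), Poisson sampling is not optimal even when it is used efficiently.

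\subsection{Comparison with uniform sampling}

It is natural to ask whether the schemes in (\ref{vstar}) can be taken to be uniform grids, to be implemented as in Remark~4. The answer depends on the spectrum.

\begin{Thm}\label{t5}
(a) Let $C(t)=e^{-|t|}$ and $u(\Delta,\lambda)=(\cosh\Delta-\cos\lambda\Delta)/\sinh\Delta$. Then $1/\phi_\Pi(\lambda)=2\pi\rho\,Eu(\Delta,\lambda)$, where $\Delta$ is the typical gap of $\Pi$. For every band $B$,
$$V_*=\min_\mu\int_B\left[\int_0^\infty\frac{4\pi^2u^2(\Delta,\lambda)}{\Delta}\mu(d\Delta)\right]^{-1}d\lambda,$$
and the minimum over probability measures $\mu$ is attained with finite support. Thus finitely many uniform grids attain the infimum in (\ref{vstar}).

\noindent(b) For $B=\{1\le|\lambda|\le3\}$ there are spectral densities, equal to one on $B$ and satisfying Conditions 1 and 2, for which $V_*$ is arbitrarily close to the lower bound $8/\pi$ in (\ref{vlim}), while every mixture of uniform grids gives at least $\frac65\cdot\frac8\pi$ in (\ref{vstar}).
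\end{Thm}

\section{Numerical illustration}\label{s4}

Take $C(t)=e^{-|t|}$ and let $B$ shrink to the frequency zero, where $u(\Delta,0)=\tanh(\Delta/2)$. The table gives the limit of $V/\int_B\phi^2$, computed from (\ref{masry}) and Theorem~\ref{t5}. The rate $\rho=1/2$ is the one that minimizes (\ref{masry}).
\begin{center}
\begin{tabular}{lll}\hline
Design&Estimator&Relative number of samples\\\hline
Poisson, $\rho=1/2$&unweighted&$2$\\
Poisson, $\rho=1/2$&efficient&$2/(\pi-2)^2\approx1.53$\\
Optimal, $\Delta\approx2.18$&efficient&$\min_\Delta\Delta/\{4\tanh^2(\Delta/2)\}\approx0.86$\\\hline
\end{tabular}
\end{center}
Even at the spectral peak, where the noise floor matters least, the optimal procedure needs only about 43\% of the samples required by the best tuned classical one.

\section{Discussion}\label{s5}

We have shown that the function $J_\Pi$ measures the worth of a sampling scheme for spectrum estimation, and that the choice of the sampling times reduces to the convex problem (\ref{vstar}). The reduction covers all sequential designs. It is a variational formula, and we have made it explicit only in the cases of Theorem~\ref{t5}.

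Our procedures use $q$ and $Q$, and in Theorem~\ref{t2} also the law of $\Pi$. They adapt to $\phi$ by selecting from a slowly growing list of candidates, which is an asymptotic device. In practice one would insert a pilot estimate for $\psi$ in (\ref{weights}). For jittered grids, which do not satisfy Condition 3, we have proved only the lower bound. Finally, the optimal designs contain a small proportion of close pairs of points. Some such pairs are necessary, since a hard lower limit on the spacing destroys identifiability of a non-bandlimited spectrum \cite{SS2}.

\appendix
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

The letter $c$ denotes positive constants that do not depend on $n$, on $f$ or on the sampling times, and $c_\ell$ denotes constants that depend only on $\phi$, $B$ and $\ell$. Matrices are ordered as quadratic forms, and a matrix indexed by a subset of $S$ is extended by zeros. We write $\Sigma_S^g=\int g(\lambda)e_\lambda e_\lambda^*d\lambda$, so that $\Sigma_S=\Sigma_S^\phi$. For $\ell\ge1$, let $S_y=S\cap[y,y+\ell]$ and
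$$M_S=\frac1\ell\int\Sigma_{S_y}^{-1}dy,\qquad\bar J_S(\lambda)=\frac{4\pi^2}{\ell^2}\int A^2_{S_y}(\lambda)dy .$$
We use repeatedly the identities
\begin{equation}\label{var}
v^*\Sigma_S^{-1}v=\sup_{x\neq0}\frac{|x^*v|^2}{x^*\Sigma_Sx}=\sup_x\,(2\,{\rm Re}\,x^*v-x^*\Sigma_Sx).
\end{equation}
They show that $\Sigma_{S'}^{-1}\le\Sigma_S^{-1}$ for $S'\subset S$, and hence that $A_S\ge1/C(0)$ for nonempty $S$. Together with the Cauchy--Schwarz inequality, they also give
\begin{equation}\label{rkhs}
v^*\Sigma_S^{-1}v\le\int|F|^2/\phi\qquad\mbox{if }v=(\check F(t))_{t\in S}.
\end{equation}
Put $A_y(\lambda,\mu)=e^{i(\lambda-\mu)y}e_\lambda^*\Sigma_{S_y}^{-1}e_\mu$. Apply (\ref{rkhs}) to $(t-y)^ke^{i\lambda(t-y)}$, multiplied by a smooth cutoff that equals one on $[y,y+\ell]$. Since $1/\phi$ grows at most polynomially, we obtain
\begin{equation}\label{smooth}
|\partial_\lambda^k\partial_\mu^{k'}A_y(\lambda,\mu)|\le c_\ell1_{\{S_y\ne\emptyset\}},\qquad\lambda,\mu\in B,\quad k+k'\le2 .
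\end{equation}
The integral of this indicator over $y$ is at most $\ell|S|$.

\head{Proof of Theorem \ref{t1}.} Let $S=\Pi\cap[0,T]$ and $a_\ell=2\pi EA_{\Pi\cap[0,\ell]}/\ell$. The function $a_\ell$ is positive, and by (\ref{rkhs}) it is finite and continuous. By Lemma~\ref{l1} below,
$$\frac1{\gamma_\ell\ell}\int_0^{T-\ell}A_{\Pi_y}dy\le A_S\le\frac{\gamma_\ell}\ell\int_{-\ell}^TA_{\Pi_y}dy .$$
Hence all limit points of $2\pi EA_S/T$ lie between $a_\ell/\gamma_\ell$ and $\gamma_\ell a_\ell$. In the ergodic case the same is almost surely true of $2\pi A_S/T$. Since $\gamma_\ell\to1$, the limits exist, and
\begin{equation}\label{sand}
\gamma_\ell^{-1}a_\ell\le1/\phi_\Pi\le\gamma_\ell a_\ell .
\end{equation}
This proves finiteness and continuity. As $\int\phi A_S=\tr(\Sigma_S^{-1}\Sigma_S)=|S|$, we have $\int\phi a_\ell=2\pi\rho$, and the identity in (\ref{cons}) follows.

Finally, use (\ref{rkhs}) with $\check F(t)=\omega(t/T)e^{i\lambda t}$, where $\omega$ is a smooth cutoff equal to one on $[0,1]$. By Condition 1, $\int|F|^2/\phi\sim T\int\omega^2/(2\pi\phi(\lambda))$. Since $\int\omega^2$ can be arbitrarily close to one,
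\begin{equation}\label{cap}
\limsup_{T\to\infty}\sup_{S\subset[0,T]}2\pi A_S(\lambda)/T\le1/\phi(\lambda).
\end{equation}
Thus $\phi_\Pi\ge\phi$.\hfill$\Box$

\medskip
The next lemma localizes the inverse covariance matrix, however close the points are. Its upper bound is in the spirit of the IMS localization formula \cite{CFKS}.

\begin{Lem}\label{l1}
Under Condition 1, there are finite numbers $\gamma_\ell\ge1$, tending to one as $\ell\to\infty$, such that for every finite $S$,
$$\gamma_\ell^{-1}M_S\le\Sigma_S^{-1}\le\gamma_\ell M_S .$$
Moreover, $\sum_k\Sigma_{S^k}^{-1}\le\gamma_\ell\Sigma_S^{-1}$ whenever the subsets $S^k$ of $S$ are at mutual distances at least $\sqrt\ell$.
\end{Lem}

\head{Proof of Lemma \ref{l1}.} Take a real $\chi\in C_c^\infty(0,1)$ with integral one. Let $\phi^{[d]}$ be the spectral density of the covariance function
$$C(t)\int\chi(x)\chi(x+t/d)dx\Big/\int\chi^2 ,$$
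which vanishes for $|t|\ge d$. Then $\phi^{[d]}(\lambda)=E\phi(\lambda-\nu/d)$, where $\nu$ is a random variable with a rapidly decreasing density. By Condition 1, $\phi^{[d]}/\phi$ is bounded above and away from zero, and tends to one uniformly as $d\to\infty$.

For vectors $x$ and $v$, put $x^y_t=\ell^{-1}\chi((t-y)/\ell)x_t$. Then $x^y$ is supported on $S_y$ and $x=\int x^ydy$. Therefore
$$|x^*v|^2\le\int(x^y)^*\Sigma_Sx^ydy\int v^*\Sigma_{S_y}^{-1}v\,dy=\Big(\int\chi^2\Big)\,x^*\Sigma_S^{\phi^{[\ell]}}x\ v^*M_Sv .$$
Since $\int\chi^2$ can be arbitrarily close to one, (\ref{var}) gives the upper bound.

With $d=\sqrt\ell$, the covariance matrix of $\bigcup_kS^k$ under $\phi^{[d]}$ is block diagonal. Comparing $\phi$ with $\phi^{[d]}$ in both directions gives the last assertion. Apply it to the sets $S_{y+k\ell'}$, $k\in\mathbb Z$, where $\ell'=\ell+\sqrt\ell$, and average over $y\in[0,\ell']$. The left side becomes $(\ell/\ell')M_S$. This proves the lower bound, after $\gamma_\ell$ is enlarged.\hfill$\Box$

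\head{Proof of Theorem \ref{t2}.} Fix $\ell$ and put $v=\rho\gamma_\ell^{-2}/E(2\pi A_{\Pi\cap[0,\ell]}/\ell)^2$. For $S=\Pi\cap[0,n/\rho]$ we have $\gamma_\ell^2E\bar J_S\le(n+\rho\ell)/v$. Lemma~\ref{l2} below gives $\underline R(\phi)\ge P(\int_Bv)$. By Theorem~\ref{t1}, (\ref{cap}) and bounded convergence, $v\to\rho\phi_\Pi^2$ pointwise as $\ell\to\infty$. Part (a) follows from Fatou's lemma. Part (b) follows from (a) and Lemma~\ref{l5} below.\hfill$\Box$

\head{Proof of Theorem \ref{t3}.} Let ${\cal J}_\ell$ be the uniformly closed convex hull of the functions $J_{S,\ell}$ on $B$. By (\ref{smooth}) and the bound $A_S\ge1/C(0)$, this set is compact, and its members satisfy $\max J\le c_\ell\min J$. Hence $\int_B1/J$ attains its minimum $V_\ell$ on ${\cal J}_\ell$ at a positive continuous function $J^\circ$. Differentiating along line segments, we get
$$\int_BJ/(J^\circ)^2\le\int_B1/J^\circ\qquad\mbox{for all }J\in{\cal J}_\ell .$$
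For any set $S$ of $n$ points, $\bar J_S=\ell^{-1}\int|S_y|J_{S_y,\ell}\,dy$ and $\ell^{-1}\int|S_y|dy=n$. Thus $\bar J_S/n\in{\cal J}_\ell$. Lemma~\ref{l2} therefore applies to every sequential design, with $v=1/(\gamma_\ell^2J^\circ)$, and gives
\begin{equation}\label{lowl}
\underline R(\phi)\ge P(V_\ell/\gamma_\ell^2).
\end{equation}

For any scheme, with $S=\Pi\cap[0,\ell]$, the function $\rho^{-1}E(2\pi A_S/\ell)^2=E(|S|J_{S,\ell})/E|S|$ belongs to ${\cal J}_\ell$. By Jensen's inequality and (\ref{sand}), it is at least $J_\Pi/\gamma_\ell^2$. Hence $V_\ell\le\gamma_\ell^2V_*$.

Conversely, given $S\subset[0,\ell]$, construct a scheme as follows. Take a Poisson process of seeds with rate $\epsilon$, and let $\ell'=\ell+\sqrt\ell$. For each seed $y$ and each $k=0,\ldots,N-1$, sample at $y+k\ell'+S$ if there is no seed in $(y,y+(k+1)\ell']$. Add an independent Poisson process of samples with rate $\epsilon$. The resulting scheme $\Pi$ has a finite range of dependence and satisfies Condition 3. The copies of $S$ are at least $\sqrt\ell$ apart. Their intensity is $\epsilon\sum_{k=1}^Ne^{-\epsilon k\ell'}$, which tends to $1/\ell'$ as $N\to\infty$ and then $\epsilon\to0$. For suitable $\epsilon$ and $N$, we thus have $\rho\le|S|/\ell$ and, by the last assertion of Lemma~\ref{l1}, $1/\phi_\Pi\ge(1-o(1))2\pi A_S/\ell$. Consequently
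$$J_\Pi\ge(1-o(1))J_{S,\ell}\qquad\mbox{as }\ell\to\infty,\mbox{ uniformly in $S$ and }\lambda .$$
It follows that $V_*\le(1+o(1))V_\ell$. Thus $V_\ell\to V_*$, and (\ref{lowl}) gives $\underline R(\phi)\ge P(V_*)$. By (\ref{cons}), $\int\phi^2J_\Pi\le2\pi$ for every scheme, and the inequality in (\ref{vlim}) follows by Cauchy--Schwarz.

Since $A_S$ depends continuously on the points of $S$, the infimum (\ref{vstar}) is unchanged if we use only the schemes just constructed, with rational $\ell$, $\epsilon$ and $S$. This collection is countable and does not depend on $\phi$. Part (b) now follows from Lemma~\ref{l5}.\hfill$\Box$

\begin{Lem}\label{l2}
Assume Conditions 1 and 2. Fix $\ell$ and a positive, even, continuous function $v$ on $B$. Let $S$ be the set of times of a sequential design with $n$ samples, or let $S=\Pi\cap[0,n/\rho]$. Suppose that, uniformly over $|f-\phi|\le\phi/2$,
\begin{equation}\label{hyp}
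\gamma_\ell^2E_f\int_Bv^2\bar J_S\le(n+o(n))\int_Bv .
\end{equation}
Then every sequence of estimators has $\underline R(\phi)\ge P(\int_Bv)$.
\end{Lem}

\head{Proof of Lemma \ref{l2}.} We combine a prior of Pinsker's type with the van Trees inequality \cite{GL}. The new part of the argument is the bound on the information.

{\it The prior.} Fix a small $\epsilon>0$. Divide $[\lambda_l,\lambda_u]$ into intervals $I$ of a small length $\eta$, with midpoints $\lambda_I$. Take smooth functions $0\le\chi_I\le1$, supported inside $I$, with $\int\chi_I^2\ge(1-\epsilon)\eta$. Define $L$ by
$$\frac{2q\,L^{2q+1}}{(q+1)(2q+1)\,n}\int_Bv=(1-\epsilon)Q .$$
For each $I$ and each $u\in(2\pi/\eta)\mathbb Z\cap[\epsilon L,L)$, form the pair of functions
$$\eta^{-1/2}\chi_I(|\lambda|)\cos(u|\lambda|),\qquad\eta^{-1/2}\chi_I(|\lambda|)\sin(u|\lambda|).$$
Call these $O(L)$ functions $g_k$, with labels $I_k$ and $u_k$. Their Gram matrix $\Gamma$ in $L^2(B)$ has norm at most one, and the diagonal entries of each pair sum to at least $2(1-\epsilon)$. Put
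$$K_k=K(u_k/L),\qquad\sigma_k^2=4\pi v(\lambda_{I_k})/n,\qquad\tau_k^2=\sigma_k^2K_k/(1-K_k).$$
Let $f=\phi+g$ with $g=\sum_k\theta_kg_k$. The variables $\theta_k/\tau_k$ are independent, and have a common smooth, compactly supported density with mean zero, variance one and Fisher information at most $1+\epsilon$.

As $|\theta_k|\le cn^{-1/2}\le cL^{-q-1/2}$, we have $|g|\le\delta_n\phi$ with $\delta_n=cL^{1/2-q}\to0$. Each $\check g_k$ is a sum of translates by $\pm u_k$ of Schwartz functions from a fixed finite list. Hence
$$|\check g(t)|\le cn^{-1/2}(1+|t|/L)^{-b}=o(1)(1+|t|)^{-b}.$$
For $u\ge1$ we have $\big||t|^q-u^q\big|\le cu^{q-1}(1+|t\mp u|)^{q+1}$. Replacing $|t|^q$ by $u_k^q$ in each term of $|t|^q\check g(t)$ therefore causes an $L^2$ error of at most $cL^{q-1}(\sum\theta_k^2)^{1/2}=O(1/L)$. So $|g|_q\le(\sum u_k^{2q}\theta_k^2)^{1/2}+o(1)$. A Riemann sum shows that $\sum u_k^{2q}\tau_k^2\le(1-\epsilon/2)Q$ for small $\eta$ and large $n$. By Hoeffding's inequality, for every $\delta$, the prior probability that $f\notin{\cal U}_\delta(\phi)$ is eventually at most $e^{-cL}$. We may assume that $0\le\widehat f_n\le2\phi$, so it is enough to bound the Bayes risk from below.

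{\it The van Trees bound.} Let ${\cal I}(\theta)$ be the Fisher information matrix of the data, and let $F=E{\cal I}(\theta)+(1+\epsilon){\rm diag}(\tau_k^{-2})$. By the van Trees inequality, the Bayes error matrix of any estimator of $\theta$ is at least $F^{-1}$. Projecting $\widehat f_n-\phi$ on the span of the $g_k$, we see that the Bayes risk is at least $\tr(\Gamma F^{-1})$. Now $F^{-1}\ge2Z-ZFZ$ for $Z={\rm diag}(\sigma_k^2K_k)$. Hence the Bayes risk is at least
\begin{equation}\label{vt}
\sum_k\sigma_k^2\{2(1-\epsilon)K_k-(1+\epsilon)K_k(1-K_k)\}-\sum_k\sigma_k^4K_k^2E{\cal I}_{kk}(\theta).
\end{equation}

{\it The information.} For a fixed set $S$, the information about $\theta_k$ is $D_k(S)=\frac12\tr[\{(\Sigma_S^f)^{-1}\Sigma_S^{g_k}\}^2]$. If $S$ is independent of $X$, then ${\cal I}_{kk}=ED_k(S)$. For a sequential design, Lemma~\ref{l3} below allows the same substitution in (\ref{vt}), with an error $o(L/n)$. The function $\tr(MGMG)$ is increasing in $M\ge0$ for symmetric $G$. Lemma~\ref{l1} therefore gives
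$$D_k(S)\le\frac{\gamma_\ell^2}{2(1-\delta_n)^2}\iint g_k(\lambda)g_k(\mu)|\Phi(\lambda,\mu)|^2d\lambda d\mu,$$
where
$$\Phi(\lambda,\mu)=e_\lambda^*M_Se_\mu=\frac1\ell\int e^{i(\mu-\lambda)y}A_y(\lambda,\mu)dy .$$
Summed over the pair with label $(I,u)$, the double integral equals
\begin{equation}\label{pair}
\frac2\eta\int_I\!\int_I\chi_I(\lambda)\chi_I(\mu)\cos(u(\lambda-\mu))\left\{|\Phi(\lambda,\mu)|^2+|\Phi(\lambda,-\mu)|^2\right\}d\lambda d\mu .
\end{equation}
Write $A_y(\lambda,\mu)=A_{S_y}(\lambda)+\int_\lambda^\mu\partial_2A_y(\lambda,s)ds$. By Plancherel's theorem, Minkowski's inequality and (\ref{smooth}),
$$\int_I|\Phi(\lambda,\mu)|^2d\mu\le\bar J_S(\lambda_I)/(2\pi)+c_\ell\eta|S|,\qquad\lambda\in I.$$
The operator $\partial_\lambda-\partial_\mu$ annihilates $e^{-i(\lambda+\mu)y}$. The same argument thus shows that $\Phi(\lambda,-\mu)$ and $(\partial_\lambda-\partial_\mu)[\Phi(\lambda,-\mu)]$ have squared norms at most $c|S|$ in $L^2(I\times I)$. One integration by parts in this direction bounds the contribution of $|\Phi(\lambda,-\mu)|^2$ to (\ref{pair}) by $c|S|/u$. Hence the average of $D_k(S)$ over the pair is at most
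$$\gamma_\ell^2\bar J_S(\lambda_I)/(4\pi)+(c_\ell\eta+o(1))|S| .$$
By (\ref{smooth}), $\bar J_S$ and its derivative are bounded by $c_\ell|S|$. Also $E|S|=n$. So we may replace the integrals in (\ref{hyp}) by Riemann sums, and for small $\eta$ and large $n$ we obtain
$$\sum_k\sigma_k^4K_k^2E{\cal I}_{kk}(\theta)\le(1+\epsilon)\sum_k\sigma_k^2K_k^2 .$$
Thus (\ref{vt}) is at least
$$(1-3\epsilon)\sum_k\sigma_k^2K_k\sim(1-3\epsilon)\frac{4L}n\sum_I\eta v(\lambda_I)\int_\epsilon^1K(x)dx .$$
Multiply by $n^{2q/(2q+1)}$, and let $n\to\infty$, $\eta\to0$ and $\epsilon\to0$ in this order. The limit is $P(\int_Bv)$.\hfill$\Box$

\medskip
The next lemma is the reason why feedback does not help. On average over the parameters, a sequential design carries the information that its realized times would have carried if they had been fixed in advance.

\begin{Lem}\label{l3}
In the setting of the preceding proof, let $0\le\omega_k\le c$ be nonrandom. Then, uniformly over sequential designs and over $\theta$ in the support of the prior,
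$$\sum_k\omega_k{\cal I}_{kk}(\theta)=\sum_k\omega_kE_fD_k(S)+o(nL).$$
\end{Lem}

\head{Proof of Lemma \ref{l3}.} We work in the real Hilbert space of functions $x\in L^2(f\,d\lambda)$ with $x(-\lambda)=\overline{x(\lambda)}$. Let $p_1,\ldots,p_n$ be the Gram--Schmidt orthonormalization of $e^{i\lambda t_1},\ldots,e^{i\lambda t_n}$. Let $z_j$ be the corresponding standardized innovations of the $X(t_j)$, and let $E_j$ denote expectation given the randomization and the first $j$ observations. Then $p_j$ is predictable, and $z_j$ is standard normal and independent of the past. Put $m_j=\sum_{j'\le j}z_{j'}p_{j'}$. For a bounded, nonrandom, self-adjoint $H$,
$$N_j(H)=\ip{m_j}{Hm_j}-\sum_{j'\le j}\ip{p_{j'}}{Hp_{j'}}$$
is a martingale with increments $2z_j\ip{p_j}{Hm_{j-1}}+(z_j^2-1)\ip{p_j}{Hp_j}$.

Let $G_k$ be multiplication by $g_k/f$. The likelihood is the Gaussian density at the realized times, so the score for $\theta_k$ is $N_n(G_k)/2$. Thus
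$${\cal I}_{kk}=E\sum_j\Big\{\ip{p_j}{G_km_{j-1}}^2+\tfrac12\ip{p_j}{G_kp_j}^2\Big\},\qquad D_k(S)=\tfrac12\sum_{j,j'}\ip{p_j}{G_kp_{j'}}^2 .$$
For a predictable sequence $x=(x_j)$, define the squared seminorms
$$F_1(x)=E\sum_k\omega_k\sum_j\ip{x_j}{G_km_{j-1}}^2,\qquad F_2(x)=E\sum_k\omega_k\sum_{j'<j}\ip{x_j}{G_kp_{j'}}^2 .$$
We have to show that $F_1(p)-F_2(p)=o(nL)$. Say that $x$ has Bessel bound $\zeta$ if, surely, $\sum_j\ip{x_j}{y}^2\le\zeta^2\|y\|^2$ for all $y$. In that case
\begin{equation}\label{bessel}
F_1(x)+F_2(x)\le c\zeta^2nL .
\end{equation}
This is immediate for $F_2$. For $F_1$, use $\ip{x_j}{G_km_{j-1}}=E_{j-1}\ip{x_j}{G_km_n}$, Jensen's inequality and $E\|m_n\|^2=n$.

{\it Step 1: localization of the innovations.} Let $h=(\log n)^{-2}$. For $|\nu|\le h$, put $p_j^\nu(\lambda)=e^{-i\nu t_j}p_j(\lambda+\nu)$. This is a complex combination of $e^{i\lambda t_1},\ldots,e^{i\lambda t_j}$ with the same last coefficient as $p_j$. So $p_j^\nu=\sum_{j'}U_{j'j}p_{j'}$, where $U$ is upper triangular with unit diagonal. Since $f(\lambda-\nu)/f(\lambda)=1+O(h+\delta_n)$ uniformly in $\lambda$, the Gram matrix $U^*U$ of the $p_j^\nu$ is within $c(h+\delta_n)$ of the identity in operator norm. Therefore $\|U^*-U^{-1}\|\le c(h+\delta_n)$.

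The strictly lower triangular part of $U^*-U^{-1}$ is $U^*-I$. Taking this part of an $n\times n$ matrix multiplies the norm by at most $\lceil\log_2n\rceil$, as one sees by cutting it into dyadic blocks \cite{KP}. Hence $\|U-I\|\le c(h+\delta_n)\log n\to0$. Let $\tilde p_j$ be the average of $p_j^\nu$ with respect to a smooth even probability density, scaled to have support in $[-h,h]$. Then $\tilde p-p$ has Bessel bound $o(1)$. By (\ref{bessel}), it is enough to prove that $F_1(\tilde p)-F_2(\tilde p)=o(nL)$.

The function $e^{-i\lambda t_j}\tilde p_j(\lambda)$ is the convolution of $e^{-i\lambda t_j}p_j(\lambda)$ with that density. It and its first three derivatives are therefore $O(h^{-4})$ on $[-\Omega,\Omega]$, where $\Omega=\lambda_u+1$. Multiply by a smooth even cutoff that equals one on $B$, and expand in a Fourier series. With $y_a(\lambda)=1_B(\lambda)e^{i\pi a\lambda/\Omega}$, we get
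\begin{equation}\label{four}
1_B\tilde p_j=\sum_{a\in\mathbb Z}c_{ja}y_a,\qquad|c_{ja}|\le ch^{-4}(1+|a-\Omega t_j/\pi|)^{-3},
\end{equation}
with real coefficients. Define self-adjoint operators by $\ip{x}{H_{aa'}x}=\sum_k\omega_k\ip{G_ky_a}{x}\ip{G_ky_{a'}}{x}$. Then
\begin{equation}\label{diff}
|F_1(\tilde p)-F_2(\tilde p)|=\Big|E\sum_j\sum_{a,a'}c_{ja}c_{ja'}N_{j-1}(H_{aa'})\Big|\le cnh^{-8}EN^*,\qquad N^*=\sup_{j,a,a'}\frac{|N_j(H_{aa'})|}{1+|a-a'|}.
\end{equation}

{\it Step 2: a moment inequality.} We claim that for $r\ge2$,
\begin{equation}\label{hw}
E\max_j|N_j(H)|^r\le c\,E\Big(\sum_j\|Hp_j\|^2\Big)^{r/2},
\end{equation}
with $c$ depending only on $r$. We use two standard inequalities \cite{Burk,Pinelis}. First, the $r$th moment of the maximum of a Hilbert space valued martingale with increments $d_j$ is at most $c\{E(\sum E_{j-1}\|d_j\|^2)^{r/2}+\sum E\|d_j\|^r\}$. Second, $E(\sum E_{j-1}Y_j)^{r/2}\le cE(\sum Y_j)^{r/2}$ for arbitrary $Y_j\ge0$. When $d_j$ is a predictable multiple of $z_j$ or of $z_j^2-1$, the second term in the first inequality is bounded by a multiple of the first term.

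This settles the part of $N_j(H)$ that involves $z_j^2-1$. For the other part, $\ip{p_j}{Hm_{j-1}}^2\le E_{j-1}\ip{p_j}{Hm_n}^2$. By the second inequality and Bessel's inequality,
$$E\Big(\sum_j\ip{p_j}{Hm_{j-1}}^2\Big)^{r/2}\le cE\|Hm_n\|^r .$$
The first inequality, applied to the martingale $Hm_j$, completes the proof of (\ref{hw}).

{\it Step 3: conclusion.} We have $\ip{G_ky_a}{x}=\int g_ky_a\bar x\,d\lambda$, and $f$ is bounded below on $B$. Hence the family $G_ky_a$ has Bessel bound $c$ in $k$ for each fixed $a$, and also in $a$ for each fixed $k$. The first fact gives
$$\|H_{aa'}x\|^2\le c\sum_k\big(\ip{G_ky_a}{x}^2+\ip{G_ky_{a'}}{x}^2\big).$$
Put $Y_{aa'}=\sum_j\|H_{aa'}p_j\|^2$. As the $p_j$ are orthonormal, $Y_{aa'}\le cL$. By the second fact, $\sum_aY_{a,a+d}\le cnL$ for every $d$. So (\ref{hw}) yields
$$E(N^*)^r\le c\sum_d(1+|d|)^{-r}E\sum_aY_{a,a+d}^{r/2}\le cnL^{r/2}.$$
The bound in (\ref{diff}) is thus at most $cn^{1+1/r}L^{1/2}(\log n)^{16}$. This is $o(nL)$ when $r>4q+2$.\hfill$\Box$

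\medskip
For the upper bounds, let ${\cal F}_m$ be the class of spectral densities with $f\le m$, $|f|_q\le m$ and $|\check f(t)|\le m\,h_0(t)$, where $h_0(t)=(1+|t|)^{-b}$. Let $|f|_{q,n}$ be defined like $|f|_q$, with the integral restricted to $|t|>x_n$. Put $\kappa=\int K^2=4q^2/\{(q+1)(2q+1)\}$ and
$$s(\lambda;f)=\lim_{T\to\infty}\frac1{2\pi T}E_f\Big|\sum_{t\in\Pi\cap[0,T)}\overline{w_t}X(t)\Big|^2 .$$
We use only rules with rational $\ell$ and $\tau$, and with $\psi$ in a fixed countable $L^1$-dense set of spectral densities.

\begin{Lem}\label{l4}
Fix a scheme satisfying Condition 3, and a rule. Let $T$ be an integer of exact order $n$, and let $L=\Lambda n^{1/(2q+1)}$ with $\Lambda>0$ fixed. Then (i)--(iii) hold uniformly over $f\in{\cal F}_m$.

\noindent(i) In $L^2(B)$, $E\widehat f=f_n+o(L^{-q})$, where $f_n$ depends only on $f$, $n$ and $L$, and $\|f_n-f\|\le L^{-q}|f|_{q,n}$.

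\noindent(ii) The function $s(\cdot;f)$ exists and is bounded on $B$, and $\int_B|(T/L)\Var\widehat f(\lambda)-\kappa s^2(\lambda;f)|d\lambda\to0$.

\noindent(iii) There is an estimator $\widehat s$, based on a stretch of length $O(n/\log n)$, such that for every $\epsilon>0$ the probability that $\|\widehat s-s\|_{L^2(B)}>\epsilon$ is $O(n^{-1}\log^2n)$.

\noindent(iv) For every $\phi$ satisfying Conditions 1 and 2 and every $\epsilon>0$, some rule has $s(\cdot;\phi)\le(1+\epsilon)\phi_\Pi$ on $B$.
\end{Lem}

\head{Proof of Lemma \ref{l4}.} Call the intervals $[a,a+1)$, $a\in\mathbb Z$, cells. The function $D(\cdot)$ is bounded away from zero, and $|(We_\lambda)_t|\le\tau^{-1}|\Pi\cap[t-\ell,t+\ell]|^{1/2}$. So the sum of $|w_t|$ over a cell has moments of all orders, uniformly in $\lambda$. The random measure $\sum_te^{-i\lambda t}w_t\delta_t$ is stationary. By the definition of $D$, its mean mass on $[0,T)$ is $T+O(1)$. Hence
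\begin{equation}\label{mean}
E\sum_tw_t\delta_t=e^{i\lambda t}dt .
\end{equation}
Consider two sets at distance $d$, each a union of at most two intervals. The joint law of the restrictions of $\Pi$ to these sets is within $c\beta(d)$ in total variation of the product of the marginals. This follows by applying the definition of $\beta$ at each of the at most three gaps between the sets.

(i) By the definition of $r(\cdot)$, the short lags contribute to $E\widehat f(\lambda)$ exactly the part $|u|\le x_n$ of
$$\frac1{2\pi}\int(1-|u|/T)K_n(u)\check f(u)e^{-i\lambda u}du,$$
where $K_n(u)=1$ for $|u|\le x_n$, and $K_n(u)=K(u/L)$ otherwise. By (\ref{mean}), the long lags would contribute the rest if the weighted points in the two cells involved were independent. By mixing, the error is $O(\sum_{d\ge x_n/2}\beta(d)^{1/2})$, which is smaller than every power of $1/n$. Dropping the factor $1-|u|/T$ costs $O(L^{1/2}/T)$ in $L^2$, and defines $f_n$. The bound on $\|f_n-f\|$ follows from Plancherel's theorem and $0\le1-K(x)\le|x|^q$.

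(ii) We first record a general bound. Let $Y_{aa'}$ be a bilinear form in the samples of cells $a$ and $a'$. Suppose that its coefficients depend only on $\Pi$ within distance $\ell$ of these cells, and that the sum of their absolute values has $L^4$ norm at most $k(a-a')$. Then
\begin{equation}\label{gen}
\Var\Big(\sum_{0\le a,a'<T}Y_{aa'}\Big)\le cT\sum_uk^2(u).
\end{equation}
Indeed, by Isserlis' formula, the expected conditional covariance of $Y_{a_1a_2}$ and $Y_{a_3a_4}$ given $\Pi$ is at most
\begin{equation}\label{iss}
ck(a_1-a_2)k(a_3-a_4)\{h_0(a_1-a_3)h_0(a_2-a_4)+h_0(a_1-a_4)h_0(a_2-a_3)\}.
\end{equation}
The covariance of the conditional means is at most
\begin{equation}\label{cm}
c\,(\sup k^2)\,h_0(a_1-a_2)h_0(a_3-a_4)\beta(d-2\ell-1)^{1/2},
\end{equation}
where $d$ is the distance between $\{a_1,a_2\}$ and $\{a_3,a_4\}$, and $\beta=1$ on $(-\infty,0]$. Summation, with Young's inequality, gives (\ref{gen}).

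The sequence $\xi_a=e^{i\lambda a}\sum_{t\in[a,a+1)}\overline{w_t}X(t)$ is stationary. Let
$$\tilde f(\lambda)=\frac1{2\pi T}\sum_{0\le a,a'<T}K\Big(\frac{a-a'}L\Big)e^{-i\lambda(a-a')}\xi_a\overline{\xi_{a'}} .$$
By (\ref{gen}), $x_n=o(L)$ and the uniform continuity of $K$, we have $\Var(\widehat f-\tilde f)=o(L/T)$. The functions $R(d)=E\xi_d\overline{\xi_0}$ and $R'(d)=E\xi_d\xi_0$ are bounded by $ch_0(d)$, and so $s=(2\pi)^{-1}\sum_dR(d)e^{-i\lambda d}$.

Given $\Pi$, the $\xi_a$ are centred and Gaussian. Each fourth cumulant is therefore a sum of three covariances of conditional second moments, and by (\ref{cm}) the cumulants contribute $O(1/T)$ to $\Var\tilde f$. The rest of the variance is
$$\frac1{(2\pi T)^2}\sum K\Big(\frac{a_1-a_2}L\Big)K\Big(\frac{a_3-a_4}L\Big)e^{-i\lambda(a_1-a_2-a_3+a_4)}\Big\{R(a_1-a_3)\overline{R(a_2-a_4)}+R'(a_1-a_4)\overline{R'(a_2-a_3)}\Big\}.$$
In this sum, the coefficient of $R(d)\overline{R(d')}$ is $TL(\kappa+o(1))e^{-i\lambda(d-d')}$. The coefficient of $R'(d)\overline{R'(d')}$ is a sum that contains the factor $e^{-2i\lambda(a_1-a_2)}$, and it is $o(TL)$ unless $\lambda\in\pi\mathbb Z$. Both coefficients are bounded by $cTL$ and do not depend on $f$. Dominated convergence in $(\lambda,d,d')$ proves (ii).

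(iii) Let $\widehat s$ be $\tilde f$ with $T=\lfloor n/\log n\rfloor$ and $L=\log n$. Its mean tends to $s$ uniformly, and by (\ref{gen}) its variance is $O(n^{-1}\log^2n)$. Markov's inequality gives the result.

(iv) First take $\psi=\phi$. Let $W_S$ be the matrix $W$ formed from $S=\Pi\cap[0,T)$ alone. This changes the weights only within distance $\ell$ of the ends. By Lemma~\ref{l1}, $0\le W_S\le M_S\le\gamma_\ell\Sigma_S^{-1}$, and hence $W_S\Sigma_SW_S\le\gamma_\ell W_S$. Since $Ee_\lambda^*W_Se_\lambda=TD+O(1)$, we get $s\le\gamma_\ell/(2\pi D)$. As $\tau\downarrow0$, $2\pi D$ increases to $a_\ell$, and the convergence is uniform on $B$ by Dini's theorem. In view of (\ref{sand}), the desired bound holds with $\epsilon/2$ for large $\ell$ and small $\tau$. For fixed $\ell$ and $\tau$, the weights are continuous in $\psi\in L^1$, uniformly in $\lambda$, with errors bounded by polynomials in the local number of points. So $s$ converges uniformly as $\psi\to\phi$, and $\psi$ may be taken from the countable set.\hfill$\Box$

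\begin{Lem}\label{l5}
Let $\cal C$ be a countable collection of schemes satisfying Condition 3, and let $V_{\cal C}$ be the infimum (\ref{vstar}) restricted to $\cal C$. There is a sequence of two-stage designs and estimators with $\overline R(\phi)\le P(V_{\cal C})$ for all $\phi$ satisfying Conditions 1 and 2. For a given $\phi$, designs independent of $X$ come arbitrarily close to this bound. If ${\cal C}=\{\Pi\}$, the estimator can be based on $\Pi\cap[0,n/\rho]$.
\end{Lem}

\head{Proof of Lemma \ref{l5}.} A {\it plan} consists of finitely many schemes $\Pi_k\in\cal C$, a rule for each, rational shares $\alpha_k>0$ with $\sum\alpha_k<1$, polynomials $\pi_k(\lambda)$ with rational coefficients and sum one, and a rational $\Lambda>0$. Run the schemes independently on intervals of lengths $T_k=\lfloor\alpha_kn/\rho_k\rfloor$, placed on the positive half-line at mutual distances at least $n$. Compute (\ref{est}) on each interval with $L=\Lambda n^{1/(2q+1)}$, and form $\sum_k\pi_k\widehat f_k$.

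The conditional means of the $\widehat f_k$ given the sampling times are independent. Their conditional covariances are $o(L/n)$ in expectation, by (\ref{iss}), since only the tail of $h_0$ occurs. By Lemma~\ref{l4}, uniformly over ${\cal F}_m$, the risk of the plan multiplied by $n^{2q/(2q+1)}$ is at most
$$\max(1,|f|_{q,n}^2/Q)\,{\cal R}(f)+o(1),\qquad{\cal R}(f)=Q\Lambda^{-2q}+\kappa\Lambda\int_B\sum_k\frac{\rho_k}{\alpha_k}\pi_k^2(\lambda)s_k^2(\lambda;f)d\lambda .$$
Enumerate the plans, and call their criteria ${\cal R}_1,{\cal R}_2,\ldots$. Use Lemma~\ref{l4}(iv), let $\pi_k$ approximate $\alpha_kJ_{\Pi_k}/\sum_{k'}\alpha_{k'}J_{\Pi_{k'}}$, and note that $\min_\Lambda(Q\Lambda^{-2q}+\kappa\Lambda V)=P(V)$. This gives
\begin{equation}\label{infR}
\inf_j{\cal R}_j(\phi)\le P(V_{\cal C}).
\end{equation}

Fix $m$. In the first stage, run the schemes of the first $m$ plans on disjoint stretches of the negative half-line, and obtain estimates $\widehat{\cal R}_j$ from Lemma~\ref{l4}(iii). Let $U_1,\ldots,U_m$ be independent and uniform on $[0,1/m]$, and independent of everything else. In the second stage, run the plan that minimizes $\widehat{\cal R}_j+U_j$, and truncate its estimate to $[0,m]$. If the two stages would need more than $n$ samples, stop and return zero. This has probability $O(1/n)$, because the counts have variances $O(n)$. Unused samples are placed arbitrarily and ignored.

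Define the losses of all $m$ plans on one probability space, whether or not they are run. Fix $\epsilon>0$. The event that some $|\widehat{\cal R}_j-{\cal R}_j(f)|$ exceeds $\epsilon$ has probability $O(n^{-1}\log^2n)$. The loss is bounded, so this event and the stopping event contribute $o(1)$ to the normalized risk. The event that two of the numbers ${\cal R}_j(f)+U_j$ are within $2\epsilon$ of each other has probability $O(\epsilon)$. It is independent of all $m$ losses, so it contributes $O(\epsilon)$. Outside these events, the selected plan is the minimizer of ${\cal R}_j(f)+U_j$, which is also independent of the losses. Since $\epsilon$ is arbitrary, there is an $n_m$ such that, for $n\ge n_m$ and $f\in{\cal F}_m$, the normalized risk is at most
$$\max(1,|f|_{q,n}^2/Q)\Big\{\min_{j\le m}{\cal R}_j(f)+\frac1m\Big\}+\frac1m .$$

Now let $m\to\infty$ with $n$, so slowly that $n\ge n_m$. The set ${\cal U}_\delta(\phi)$ lies in ${\cal F}_m$ for large $m$. On this set, $|f|_{q,n}\le\sqrt Q+|\phi|_{q,n}=\sqrt Q+o(1)$ and ${\cal R}_j(f)\le(1+\delta)^2{\cal R}_j(\phi)$. Hence $\overline R(\phi)\le{\cal R}_j(\phi)$ for every $j$, and (\ref{infR}) proves the first assertion. The second follows by using a single plan.

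When ${\cal C}=\{\Pi\}$, use only plans with one component. The argument needed no independence between the two stages or between different plans. All of them can therefore be computed from the one record on $[0,n/\rho]$.\hfill$\Box$

\head{Proof of Theorem \ref{t4}.} (a) Since $C$ is bounded and integrable, the limits $m_k=\lim T^{-1}Ee_\lambda^*\Sigma_S^ke_\lambda$, with $S=\Pi\cap[0,T]$, exist and are finite for $k\le3$. The Poisson moment formulas give
$$m_0=\rho,\qquad m_1=\rho\{C(0)+2\pi\rho\phi(\lambda)\},\qquad m_2=m_1^2/\rho+\rho^2\int C^2 .$$
Taking $x=(\alpha I+\alpha'\Sigma_S)e_\lambda$ in (\ref{var}), with real $\alpha$ and $\alpha'$, we get
$$\frac1{2\pi\phi_\Pi(\lambda)}\ge2\alpha m_0+2\alpha'm_1-\alpha^2m_1-2\alpha\alpha'm_2-\alpha'^2m_3 .$$
At $(\alpha,\alpha')=(m_0/m_1,0)$ the right side equals $m_0^2/m_1$, and its derivative in $\alpha'$ is not zero. So $2\pi\phi_\Pi<m_1/m_0^2$, which is (a).

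(b) We use a quadrature rule of high order on the Poisson points; see \cite{KS} for related results on random points. Fix an integer $m>(p-1)/2$. Let $N_y$ be the least positive integer for which each of the intervals $y+N_y\rho^{-1}[2k,2k+1]$, $0\le k<m$, meets $\Pi$. It has exponential tails. Take the first point of each interval. Let $\nu_y$ be the signed measure on these points that integrates each polynomial of degree less than $m$ to its value at $y$. By Lagrange's formula, its total variation is bounded. Hence $\epsilon_y(\mu)=\int e^{i\mu(t-y)}\nu_y(dt)-1$ satisfies
$$|\epsilon_y(\mu)|\le cN_y^m\min(1,|\mu|/\rho)^m .$$
For $y>0$, the variable $\epsilon_0(\mu)1_{\{2mN_0\le\rho y\}}$ is independent of $\epsilon_y(\mu)$. It follows that
$$\Var\int_0^Te^{i\mu y}\epsilon_y(\mu)dy\le cT\rho^{-1}\min(1,|\mu|/\rho)^{2m}.$$
Put $x_t=e^{i\lambda t}\int_0^T\nu_y(\{t\})dy$. Almost surely, $x$ is supported in $[0,T+o(T)]$. Also $x^*e_\lambda=T$, and
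$$x^*\Sigma x=\int\phi(\lambda+\mu)\Big|\int_0^Te^{i\mu y}(1+\epsilon_y(\mu))dy\Big|^2d\mu .$$
By (\ref{var}), Theorem~\ref{t1} and Fatou's lemma, $\phi_\Pi(\lambda)\le\liminf E(x^*\Sigma x)/(2\pi T)$. The squared mean of the inner integral contributes $\phi(\lambda)$, by Fej\'er's theorem. Its variance contributes at most
$$c\rho^{-1}\int\phi(\lambda+\mu)\min(1,|\mu|/\rho)^{2m}d\mu=O(\rho^{-p}),$$
uniformly in $\lambda\in B$.

(c) Here $C(0)-C(\Delta)\le c\Delta$. If $S$ consists of two points at distance $\Delta$, then (\ref{var}) with $x=(1,-1)$ gives $A_S(\lambda)\ge(1-\cos\lambda\Delta)/(c\Delta)$. By (\ref{sand}) with $\ell=1$, the quantity $1/\phi_\Pi(\lambda)$ is at least a positive multiple of $\int_0^{1/2}(1-\cos\lambda\Delta)\Delta^{-1}d\Delta$. This tends to infinity with $\lambda$.

(d) We show that dense clusters waste samples. Add $k$ points from a unit interval, say $[0,1]$, to an arbitrary finite set $S$. In the notation of the proof of Lemma~\ref{l3}, with $f=\phi$, we have $A_S=\sum_j|p_j|^2$. So $\int_B\phi A_S$ increases by $\sum\|1_Bp_j\|^2$, where the sum is over the $k$ new innovations.

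Take any small $h>0$. Since $p_j^\nu-p_j$ is orthogonal to $p_j$, we have $\|p_j^\nu-p_j\|^2=\|p_j^\nu\|^2-1\le ch$ for $|\nu|\le h$. Thus $\|\tilde p_j-p_j\|^2\le ch$. By (\ref{four}), the new functions $1_B\tilde p_j$ all lie within $\sqrt h$ of the span of a fixed finite number $d(h)$ of the $y_a$. The squared norms of the projections of the orthonormal $p_j$ on this span sum to at most $d(h)$. Hence the increase is at most $d(h)+chk$, whatever $S$ may be.

Now take a unit lattice with a uniform random shift, and delete from $\Pi$ all points in the cells that contain at least $N\ge2$ points. This gives a scheme $\Pi'$ of intensity $\rho'<\rho$. Restoring the cells one at a time, we find
$$\int_B\phi\,(1/\phi_\Pi-1/\phi_{\Pi'})\le2\pi\{d(h)/N+ch\}(\rho-\rho').$$
The probability that $\Pi'$ meets $[0,1]$ is bounded below uniformly in $N$. So $\phi_\Pi\le\phi_{\Pi'}\le c$, by (\ref{sand}). Choosing $h$ small and then $N$ large, we obtain $\int_B\phi_{\Pi'}^2\le\int_B\phi_\Pi^2+\epsilon(\rho-\rho')$ for any prescribed $\epsilon>0$. If $\epsilon\rho<\int_B\phi_\Pi^2$, then $V_*\le\rho'\int_B\phi_{\Pi'}^2<V_\Pi$.\hfill$\Box$

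\head{Proof of Theorem \ref{t5}.} (a) Let $\Delta_1,\ldots,\Delta_{|S|-1}$ be the gaps of $S$. By the Markov property,
$$A_S(\lambda)=1+\sum_{j\ge1}\frac{|e^{i\lambda\Delta_j}-e^{-\Delta_j}|^2}{1-e^{-2\Delta_j}}=1+\sum_{j\ge1}u(\Delta_j,\lambda).$$
This gives the formula for $\phi_\Pi$. In particular, a grid with spacing $\Delta$ has information $J_\Delta=4\pi^2u^2(\Delta,\cdot)/\Delta$.

For $S\subset[0,\ell]$, put $\Delta_0=\sqrt\ell$. Then $u(\Delta_0,\lambda)\to1$ uniformly as $\ell\to\infty$, and $\sum_{j\ge0}\Delta_j\le\ell+\sqrt\ell$. By Cauchy--Schwarz,
$$J_{S,\ell}\le(1+o(1))\frac1{|S|}\sum_{j\ge0}J_{\Delta_j},$$
uniformly in $S$. Together with (\ref{vlim}), this shows that $V_*$ is the stated infimum over $\mu$.

The map $\Delta\mapsto J_\Delta$ is continuous in the uniform norm on $B$, and tends to zero at $0$ and at $\infty$. So a minimizer $\mu$ exists on $[0,\infty]$, and $J^\circ=\int J_\Delta\,\mu(d\Delta)$ is positive and continuous. By the first order condition, $\mu$ is concentrated on the maximizers of $\Delta\mapsto\int_BJ_\Delta/(J^\circ)^2$. This function is positive and real analytic on $(0,\infty)$, and vanishes at both ends. Its maximizers therefore form a finite set.

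(b) Let $\phi=\omega+\epsilon(1-\omega)/(1+\lambda^2)$, where $0\le\omega\le1$ is smooth and even, equals one on $B$, and vanishes at distances greater than $\epsilon$ from $B$. Conditions 1 and 2 hold. Let $\Pi$ be $\pi\mathbb Z+\{0,\pi/4\}$ with a random phase, so that $\rho=2/\pi$. This is a second order bandpass scheme in the sense of Kohlenberg \cite{Kohl}. The choice $x=e_\lambda$ in (\ref{var}) and Poisson summation give
$$\phi_\Pi(\lambda)\le\sum_k\cos^2(k\pi/4)\,\phi(\lambda+2k).$$
The terms $k=\pm2$ vanish. So, as $\epsilon\to0$, the right side converges boundedly to one in the interior of $B$. Hence $\limsup V_*\le8/\pi$.

For a uniform grid, put $w=2\pi\rho$, and let $N(\lambda)$ be the number of points of $\lambda+w\mathbb Z$ in $B$. By Remark 2, $\phi_\Pi\ge N$, and so $\int_BJ_\Pi\le(2\pi/w)\int_BN^{-2}$. If $w\le2$, then $N\ge2$ and $\int_BN^{-2}=\int_0^wN^{-1}\le w/2$. If $w>2$, then $\int_BN^{-2}=4-3d/2$, where $d$ is the length of the overlap of the two halves of $B$ modulo $w$. We have $d\ge4-w$ for $2<w\le3$, and $d\ge1$ for $3\le w\le5$. In every case $\int_BN^{-2}\le5w/6$. Hence any mixture $J$ of uniform grids has $\int_BJ\le5\pi/3$, and by Cauchy--Schwarz, $\int_B1/J\ge48/(5\pi)$.\hfill$\Box$

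\end{document}
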